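\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{examp}[theo]{Example}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\rep}{\mathrm{rep}_Q(\bd)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\numberwithin{equation}{section}
\journal{-}

\begin{document}
\begin{frontmatter}
\title{A short proof that type A quiver loci are Kazhdan-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Zhang constructed a Zelevinsky map for type A quivers of arbitrary orientation and proved that it identifies each orbit closure, as a scheme, with a Kazhdan-Lusztig variety. We give a short proof of their theorem, for the same map and the same permutations, in every characteristic. The Zelevinsky matrix and its inverse are block Hessenberg matrices of opposite shapes. This produces enough elements in the stabilizer of a pair of flags to settle the theorem by a dimension count. The proof uses neither the classification of the orbits nor the equations of their closures. We also give a short derivation of the formula for the Zelevinsky permutation in terms of indecomposable summands.
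\end{abstract}

\begin{keyword}
Quiver locus \sep Zelevinsky map \sep Schubert variety \sep Kazhdan-Lusztig variety
\MSC 14M15 \sep 16G20
\end{keyword}
\end{frontmatter}

\section{Introduction}

The orbit closures in the representation spaces of a quiver are known as quiver loci. In type A their geometry is governed by that of Schubert varieties. For the equioriented quiver, Zelevinsky \cite{Z} found in 1985 a bijection from each quiver locus to an open subset of a Schubert variety, and Lakshmibai and Magyar \cite{LM} proved that it is an isomorphism of schemes. Bobi\'nski and Zwara \cite{BZ} showed that the other orientations lead to no new types of singularities. Kinser and Rajchgot \cite{KR} identified bipartite quiver loci with Kazhdan-Lusztig varieties, that is, with intersections of a Schubert variety and an opposite Schubert cell. They treated the remaining orientations up to a smooth factor and an open immersion. In 2023, Xu and Zhang \cite{XZ} obtained a direct isomorphism for every orientation. Their theorem has since been used by Elkin \cite{E} to compute Chern-Schwartz-MacPherson classes of the orbits. Our purpose is to give a short proof of it.

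Let $k$ be an algebraically closed field, $Q$ a type A quiver with vertices $1,\dots,n$, and $\bd=(d_x)$ a dimension vector. We write $\cO_V$ for the orbit of $V\in\rep$ under $\GL(\bd)=\prod_x\GL(d_x)$. Put $N=\sum_x d_x$ and $G=\GL(N)$, and let $B,B^-\subset G$ be the groups of upper and lower triangular matrices. The statement, which is \cite[Theorems 1.1 and 4.12]{XZ}, is the following.

\begin{theo}[Theorem \ref{MAIN}]\label{intro1}
There are a parabolic subgroup $P_Q\supset B$, a permutation $v_Q\in S_N$ and a closed immersion
\[\zeta_Q:\rep\to B^-v_QP_Q/P_Q,\]
all depending only on $Q$ and $\bd$, such that for every $V\in\rep$ the map $\zeta_Q$ restricts to an isomorphism of schemes
\[\overline{\cO_V}\xrightarrow{\ \sim\ }\overline{BwP_Q/P_Q}\cap B^-v_QP_Q/P_Q .\]
Here $w=w_Q(V)$ is the Zelevinsky permutation of $V$ (Definition \ref{defw}).
\end{theo}

The proof in \cite{XZ}, the only earlier one we know for arbitrary orientation, compares generators of two ideals. It starts from the rank description of the orbits \cite{AD}, the equations of their closures \cite{RZ} and the equations of Schubert varieties \cite{F}. The two families of minors are matched by block eliminations, in an induction with eight cases. Further inductions deal with the submatrices of constant rank and with the kernel of $\zeta_Q^*$.

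We use none of these steps. A second parabolic subgroup $P'\supset B$ contains $\GL(\bd)$, so the closure of $P'\zeta_Q(V)$ is a Schubert variety containing $\zeta_Q(\overline{\cO_V})$. Its intersection with the opposite cell is reduced and irreducible. It is therefore enough to bound the dimension of this intersection from above, or equivalently the stabilizer of $\zeta_Q(V)$ in $P'$ from below. Let $L$ and $R$ be the sums of the maps of $V$ along the left and the right arrows. The Zelevinsky matrix is then
\[z=(1+L)(1-R)^{-1},\]
and the bound comes from one explicit linear injection, $(\varphi,f,h)\mapsto\varphi+zf+hz^{-1}$ (Proposition \ref{key}). The outside facts we need are the Bruhat decomposition, the openness of the big cell and the dimension formula for an orbit; see \cite{Sp}.

The same expression for $z$ gives a direct proof of \cite[Theorem 1.2]{XZ}, which makes $w$ explicit. The block rows and block columns of $w$ are labeled by vertices, and $I_{pq}$ denotes the indecomposable representation supported on $[p,q]$.

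\begin{theo}[Theorem \ref{mult}]\label{intro2}
If $V\cong\bigoplus_{p\le q}m_{pq}I_{pq}$, then the number of entries $1$ in the $(x,y)$-block of $w_Q(V)$ is $m_{yx}$ for $y\le x$, is $\sum_{p\le x<q}m_{pq}$ for $y=x+1$, and is $0$ otherwise.
\end{theo}

The map $\zeta_Q$ and both theorems are due to Xu and Zhang. The equioriented and bipartite cases of Theorem \ref{intro2} appear in \cite{Z,LM,KMS} and \cite{KKR}. Up to conventions, the two factors of $z$ are the two known forms of the equioriented map: $(1-R)^{-1}$ is used in \cite{LM} and $1+L$ in \cite{KMS}. The closest precedent for our strategy is a remark of Knutson, Miller and Shimozono following \cite[Theorem 1.14]{KMS}. They observe that, for the equioriented quiver, equivariance gives the statement for reduced varieties without identifying the permutation. Lemma \ref{slice} is the standard product decomposition of Kazhdan and Lusztig \cite[Lemma A.4]{KL}. What we add is Proposition \ref{key} and the basis constructed in Section \ref{secmult}.

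Sections 2 and 3 fix notation and recall standard material on quiver loci and Kazhdan-Lusztig varieties. Section 4 contains the construction of the map, the proof of Theorem \ref{intro1} and some consequences. Section 5 proves Theorem \ref{intro2}.

\section{Type A quiver loci}\label{secquiver}

For $1\le x<n$ let $\gamma_x$ be the arrow joining $x$ and $x+1$. It is a \emph{right} arrow if it points to $x+1$, and a \emph{left} arrow otherwise. Put $V_x=k^{d_x}$ and $E=\bigoplus_xV_x$. For $g\in\End(E)$, the \emph{$(x,y)$-block} of $g$ is its component $g_{xy}:V_y\to V_x$. The block diagonal operators form an algebra $\gl(\bd)$ with unit group $\GL(\bd)$.

A point $V\in\rep$ assigns a linear map to every arrow. We collect these maps into two operators $L,R\in\End(E)$, the sums over the left and over the right arrows. Thus $LV_x\subset V_{x-1}$ and $RV_x\subset V_{x+1}$, where $V_0=V_{n+1}=0$. Both operators are nilpotent. No two vertices are joined in both directions, so
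\begin{equation}\label{LR}
LR=RL=0 .
\end{equation}

The group $\GL(\bd)$ acts by conjugating $L$ and $R$. Let $\End_Q(V)$ be the space of elements of $\gl(\bd)$ commuting with both. The stabilizer of $V$ is a nonempty open subset of this space, and hence
\begin{equation}\label{dimO}
\dim\overline{\cO_V}=\dim\gl(\bd)-\dim\End_Q(V).
\end{equation}
The quiver locus $\overline{\cO_V}$ carries its reduced structure, and $I_V\subset k[\rep]$ denotes its ideal.

\section{Kazhdan-Lusztig varieties}\label{secKL}

Let $S'$ and $S$ be two total orders on the vertices, written $\prec'$ and $\prec$. They define two algebras
\[\fp'=\{g\mid g_{xy}=0\text{ unless }x\preceq' y\},\qquad
\fp=\{g\mid g_{xy}=0\text{ unless }x\preceq y\}\]
in $\End(E)$, with unit groups $P'$ and $P$. We identify $E$ with $k^N$ by listing the standard bases of the $V_x$ in the order $S'$. Then $G=\GL(E)$ and $B\subset P'$.

As in \cite{XZ}, a matrix is \emph{$(S',S)$-blocked} if its block rows are labeled in the order $S'$ and its block columns in the order $S$, the label $x$ having size $d_x$. Let $v$ be the $(S',S)$-blocked permutation matrix whose $(x,x)$-blocks are identity matrices. For $g\in\End(E)$, the product $gv$ is the $(S',S)$-blocked matrix with blocks $g_{xy}$. Let $P_S\supset B$ be the block upper triangular group whose block sizes are the $d_x$ in the order $S$. Then $P=vP_Sv^{-1}$, so $P$ is the stabilizer of the point
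\[o=vP_S\in G/P_S .\]

Let $W_{P_S}$ and $W_{P'}$ be the groups of permutation matrices in $P_S$ and $P'$, and let $W^{P_S}$ be the set of shortest representatives of $S_N/W_{P_S}$. For $w\in W^{P_S}$, the Schubert variety $X_w$ is the reduced closure of $BwP_S/P_S$. The Bruhat order is given by inclusion of Schubert varieties. The \emph{Kazhdan-Lusztig variety} $Y^v_w$ is the scheme-theoretic intersection of $X_w$ with the opposite cell $X^v_\circ=B^-o$. We write $I_w\subset k[X^v_\circ]$ for its ideal.

To put coordinates on the cell, let $U$ be the group of all $g$ with identity diagonal blocks and with $g_{xy}=0$ for $x\prec y$. Define $U'$ in the same way from $\prec'$, and set
\[C=U\cap U',\qquad D=U\cap P',\qquad D'=U'\cap P .\]
These groups are affine spaces, and $D\subset B$. Multiplication $D\times C\to U$ is an isomorphism of varieties. Indeed, for $x\succ y$ the equation $u=\delta c$ reads
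\[u_{xy}=\delta_{xy}+c_{xy}+\sum_{x\succ t\succ y}\delta_{xt}c_{ty}.\]
One of $\delta_{xy},c_{xy}$ is required to vanish and the other is free, so there is a unique solution, polynomial in $u$, by induction on the distance from $x$ to $y$ in $S$. In the same way $U'=CD'$.

We have $U'\subset B^-\subset U'\GL(\bd)$, and both $\GL(\bd)$ and $D'$ fix $o$. Hence $X^v_\circ=Co$. The map $u\mapsto uo$ is an open immersion of $U$ into $G/P_S$, its image being the big cell around $o$. So $c\mapsto co$ is an isomorphism $C\cong X^v_\circ$. The matrix space $Cv$ is the one called $\mathbb{A}^v$ in \cite{XZ}.

\begin{lem}[cf. \cite{KL}]\label{slice}
If $Y^v_w$ is nonempty, then it is reduced and irreducible, and
\[\dim Y^v_w=\dim X_w-\dim\fp'+\dim(\fp'\cap\fp).\]
\end{lem}
\begin{proof}
By the above, the action map $D\times X^v_\circ\to Uo$ is an isomorphism. The group $D$ acts on the scheme $X_w$. So, for points $\delta$ of $D$ and $\xi$ of $X^v_\circ$ with values in any $k$-algebra, $\delta\xi$ lies in $X_w$ if and only if $\xi$ does. We obtain an isomorphism of schemes
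\begin{equation}\label{product}
D\times Y^v_w\cong X_w\cap Uo .
\end{equation}
The right side is a nonempty open subscheme of the integral scheme $X_w$. Since $D$ is an affine space of dimension $\dim\fp'-\dim(\fp'\cap\fp)$, the lemma follows.
\end{proof}

For an $(S',S)$-blocked matrix $M$, let $M_{[x]\times[y]}$ be the southwest submatrix formed by the block rows $\succeq'x$ and the block columns $\preceq y$. An element $w\in W^{P_S}$ is of \emph{Z-type} if it is the greatest element of $W^{P_S}\cap W_{P'}wW_{P_S}$ in the Bruhat order \cite[Definition 3.1]{XZ}.

\begin{lem}\label{ztype}
For $M\in G$ there is a unique $w$ of Z-type such that
\[\rank w_{[x]\times[y]}=\rank M_{[x]\times[y]}\quad\text{for all }x,y,\]
and the closure of $P'MP_S/P_S$ is $X_w$.
\end{lem}
\begin{proof}
The orbit $P'MP_S/P_S$ is irreducible and is a finite union of $B$-orbits, so one of them, $BwP_S/P_S$ with $w\in W^{P_S}$, is dense in it. Every element of $W_{P'}wW_{P_S}$ gives a point of the same $P'$-orbit, hence of $X_w$. Thus $w$ is of Z-type. The ranks agree because they are invariant under multiplication by $P'$ on the left and by $P_S$ on the right. For a permutation matrix, these ranks determine the number of entries $1$ in each block by inclusion-exclusion, and these numbers determine its double coset. This gives uniqueness.
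\end{proof}

\section{Zelevinsky map}
\subsection{Construction of the map}

From now on $S'$ and $S$ are the orders $S'_Q$ and $S_Q$ of \cite[Section 4.1]{XZ} (see also \cite[Section 2.3]{E}):
\begin{itemize}
\item $S'_Q$ lists the tails of the right arrows in increasing order, then $n$, then the heads of the left arrows in decreasing order;
\item $S_Q$ lists the tails of the left arrows in decreasing order, then $1$, then the heads of the right arrows in increasing order.
\end{itemize}
Equivalently, for vertices $a<b$,
\begin{equation}\label{orders}
a\prec' b\iff\gamma_a\text{ is right},\qquad
a\prec b\iff\gamma_{b-1}\text{ is right}.
\end{equation}
Orders given by such a rule also occur in zigzag persistence \cite{MO}. We write $P_Q$ and $v_Q$ for $P_S$ and $v$.

For $V\in\rep$ put $z=z_V=(1+L)(1-R)^{-1}$. By (\ref{LR}) the two factors commute, and
\begin{equation}\label{series}
z=L+1+R+R^2+\cdots,\qquad z^{-1}=-R+1-L+L^2-\cdots .
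\end{equation}
In particular $z$ and $z^{-1}$ have identity diagonal blocks, and
\begin{equation}\label{hess}
z_{xy}=0\ \text{ unless }x\ge y-1,\qquad (z^{-1})_{xy}=0\ \text{ unless }x\le y+1 .
\end{equation}

\begin{defn}
The \emph{Zelevinsky map} is $\zeta_Q(V)=z_Vo\in G/P_Q$.
\end{defn}

This point is represented by the matrix $z_Vv_Q$. By (\ref{series}), its blocks are identity matrices, the maps on the left arrows, the composites along paths of right arrows, and zeros. It is exactly the matrix defined in \cite[Section 4.1]{XZ}.

\begin{examp}\label{running}
We take the running example of \cite{XZ},
\[V_1\xrightarrow{B_1}V_2\xrightarrow{B_2}V_3\xleftarrow{A_1}V_4\xleftarrow{A_2}V_5\xrightarrow{B_3}V_6\xleftarrow{A_3}V_7 .\]
With rows in the order $S'_Q$ and columns in the order $S_Q$, the matrix $z_Vv_Q$ is
\[\begin{array}{c|ccccccc}
 &7&5&4&1&2&3&6\\\hline
1&0&0&0&I&0&0&0\\
2&0&0&0&B_1&I&0&0\\
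5&0&I&0&0&0&0&0\\
7&I&0&0&0&0&0&0\\
6&A_3&B_3&0&0&0&0&I\\
4&0&A_2&I&0&0&0&0\\
3&0&0&A_1&B_2B_1&B_2&I&0
\end{array}\]
\end{examp}

\begin{lem}\label{immersion}
The map $\zeta_Q$ is a $\GL(\bd)$-equivariant closed immersion of $\rep$ into $X^{v_Q}_\circ$.
\end{lem}
\begin{proof}
If $x\ne y$ and $z_{xy}\ne0$, there is a path from $y$ to $x$ in $Q$. By (\ref{orders}), $y$ then precedes $x$ in both orders. Hence $z_V\in C$. The maps of $V$ are among the blocks of $z_V$, so $\zeta_Q^*$ is surjective. Finally, $z_{g.V}=gz_Vg^{-1}$ and $go=o$ for $g\in\GL(\bd)$.
\end{proof}

The stabilizer of $\zeta_Q(V)$ in $P'$ is the unit group of the algebra
\[\fs=\fp'\cap z\fp z^{-1}.\]
The following estimate is the central step of the proof.

\begin{prop}\label{key}
$\dim\fs\ \ge\ \dim(\fp'\cap\fp)-\dim\overline{\cO_V}$.
\end{prop}
\begin{proof}
By (\ref{orders}) we have $\fp'\cap\fp=\gl(\bd)\oplus\fn_L\oplus\fn_R$, where
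\[\fn_L=\bigoplus_{\substack{a<b\\ \gamma_a,\,\gamma_{b-1}\text{ left}}}\Hom(V_a,V_b),\qquad
\fn_R=\bigoplus_{\substack{a<b\\ \gamma_a,\,\gamma_{b-1}\text{ right}}}\Hom(V_b,V_a).\]
In view of (\ref{dimO}), it suffices to show that
\[\Phi(\varphi,f,h)=\varphi+zf+hz^{-1}\]
defines an injective linear map $\End_Q(V)\oplus\fn_L\oplus\fn_R\to\fs$.

\emph{The values lie in $\fs$.} An element $\varphi\in\End_Q(V)$ lies in $\fp'\cap\fp$ and commutes with $z$, so
\[z^{-1}\Phi(\varphi,f,h)z=\varphi+fz+z^{-1}h .\]
It remains to see that $zf,hz^{-1}\in\fp'$ and $fz,z^{-1}h\in\fp$. By linearity we may take $f$ in one summand $\Hom(V_a,V_b)$ of $\fn_L$, or $h$ in one summand $\Hom(V_b,V_a)$ of $\fn_R$. In the table below, the second column follows from (\ref{hess}) and the third from (\ref{orders}).
\[\begin{array}{c|l|l}
\text{operator}&\text{possible nonzero blocks}&\text{order relation}\\\hline
zf&(x,a)\text{ with }x\ge b-1\ge a&\gamma_a\text{ is left, so }x\preceq'a\\
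hz^{-1}&(a,y)\text{ with }y\ge b-1\ge a&\gamma_a\text{ is right, so }a\preceq'y\\
fz&(b,y)\text{ with }y\le a+1\le b&\gamma_{b-1}\text{ is left, so }b\preceq y\\
z^{-1}h&(x,b)\text{ with }x\le a+1\le b&\gamma_{b-1}\text{ is right, so }x\preceq b
\end{array}\]
These are the four required inclusions.

\emph{The map is injective.} Let $f\in\fn_L$ and $h\in\fn_R$ be arbitrary. By the first two rows of the table, the nonzero $(x,y)$-blocks of $zf$ have $x\ge y$, and those of $hz^{-1}$ have $x\le y$. If $\Phi(\varphi,f,h)=0$, both operators are therefore block diagonal. As $z^{-1}$ has identity diagonal blocks, $f=z^{-1}(zf)$ then has the same diagonal blocks as $zf$. Those of $f$ vanish, so $zf=0$ and $f=0$. The same argument applied to $h=(hz^{-1})z$ gives $h=0$. Hence also $\varphi=0$.
\end{proof}

\subsection{The scheme-theoretic isomorphism}

\begin{defn}[{\cite[Definition 4.7]{XZ}}]\label{defw}
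The \emph{Zelevinsky permutation} $w_Q(V)$ is the unique permutation $w$ of Z-type with $\rank w_{[x]\times[y]}=\rank(z_Vv_Q)_{[x]\times[y]}$ for all vertices $x,y$.
\end{defn}

\begin{theo}\label{MAIN}
Let $V\in\rep$ and $w=w_Q(V)$. Then $\zeta_Q$ restricts to an isomorphism of schemes $\overline{\cO_V}\to Y^{v_Q}_w$, and $(\zeta_Q^*)^{-1}(I_V)=I_w$.
\end{theo}
\begin{proof}
By Lemma \ref{ztype}, $X_w$ is the closure of $P'\zeta_Q(V)$, so $\dim X_w=\dim\fp'-\dim\fs$. Since $\GL(\bd)\subset P'$, Lemma \ref{immersion} shows that $\zeta_Q$ maps $\overline{\cO_V}$ isomorphically onto a closed subvariety of $Y^{v_Q}_w$. By Lemma \ref{slice} and Proposition \ref{key}, the scheme $Y^{v_Q}_w$ is reduced and irreducible, and
\[\dim Y^{v_Q}_w=\dim(\fp'\cap\fp)-\dim\fs\le\dim\overline{\cO_V}.\]
Hence $\zeta_Q(\overline{\cO_V})=Y^{v_Q}_w$ as closed subschemes of $X^{v_Q}_\circ$. Their ideals are $(\zeta_Q^*)^{-1}(I_V)$ and $I_w$.
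\end{proof}

In \cite{XZ} the same two ideals are presented by generators quoted from the literature, which we recall for comparison. For $a<b$, let $M_{[a,b]}$ be the matrix of functions on $\rep$ whose block rows and columns are indexed by the sinks and the sources of the subquiver on $[a,b]$. Each block is the composite along the corresponding path, or zero if there is none. Let $r_{[a,b]}$ be its rank at $V$, and put $\mathbf r=(r_{[a,b]})$. By \cite{RZ}, $I_V$ is generated by the minors of size $r_{[a,b]}+1$ of the matrices $M_{[a,b]}$. By \cite{F} (see \cite[Section 2]{KR}), $I_w$ is generated by the minors of size $\rank w_{[x]\times[y]}+1$ of the submatrices $Z_{[x]\times[y]}$, where $Z$ is the generic matrix of $Cv_Q$. Thus Theorem \ref{MAIN} is the equality $(\zeta_Q^*)^{-1}(I_{\mathbf r})=I_{w_Q(\mathbf r)}$ of \cite[Theorem 4.12]{XZ}. Neither list of generators entered our proof.

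\subsection{Some corollaries}

We recover the degeneration order and the images of the orbits themselves (compare \cite[Proposition 4.13]{XZ}).

\begin{coro}
For $V,W\in\rep$ we have $W\in\overline{\cO_V}$ if and only if $w_Q(W)\le w_Q(V)$. Moreover, $\zeta_Q(\cO_V)=P'\zeta_Q(V)\cap X^{v_Q}_\circ$.
\end{coro}
\begin{proof}
By Theorem \ref{MAIN}, $W\in\overline{\cO_V}$ if and only if $\zeta_Q(W)\in X_{w_Q(V)}$. As $X_{w_Q(V)}$ is closed and $P'$-stable, this means $X_{w_Q(W)}\subset X_{w_Q(V)}$. Next, the theorem shows that any point of $P'\zeta_Q(V)\cap X^{v_Q}_\circ$ equals $\zeta_Q(W)$ for some $W$, and then $w_Q(W)=w_Q(V)$. So the orbits $\cO_W$ and $\cO_V$ have the same closure, and they coincide. The reverse inclusion follows from equivariance.
\end{proof}

\begin{coro}[\cite{BZ,KR}]
Type A quiver loci are normal and Cohen-Macaulay. In characteristic $0$ they have rational singularities.
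\end{coro}
\begin{proof}
Schubert varieties have these properties \cite[Chapter 3]{BK}. By Theorem \ref{MAIN} and (\ref{product}), the product of $\overline{\cO_V}$ with an affine space is isomorphic to an open subset of a Schubert variety.
\end{proof}

\section{Zelevinsky permutation and indecomposable multiplicities}\label{secmult}

The representation $I_{pq}$ has the space $k$ at the vertices $p,\dots,q$, identity maps between them, and zero elsewhere. Every representation of $Q$ is a direct sum of these \cite{G}.

\begin{theo}\label{mult}
If $V\cong\bigoplus_{p\le q}m_{pq}I_{pq}$, the number of entries $1$ in the $(x,y)$-block of $w_Q(V)$ is
\[\begin{cases}
m_{yx}&\text{if }y\le x,\\
\sum_{p\le x<q}m_{pq}&\text{if }y=x+1,\\
0&\text{otherwise.}
\end{cases}\]
\end{theo}
\begin{proof}
By Lemmas \ref{ztype} and \ref{immersion}, $w_Q(V)$ depends only on $\cO_V$. We may therefore assume that the standard basis of $E$ is a disjoint union of strings $e_p,\dots,e_q$ with $e_x\in V_x$, one for each summand $I_{pq}$. After changing signs, we may also assume that for $p\le x<q$
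\[Re_x=e_{x+1}\ \text{ if $\gamma_x$ is right},\qquad Le_{x+1}=-e_x\ \text{ if $\gamma_x$ is left},\]
all other values of $L$ and $R$ on the string being zero.

Call the last nonzero component of a vector of $E$ in the order $S$ its \emph{$S$-leading part}, and similarly for $S'$. To each string we attach $q-p+1$ vectors $u$, and we find the leading parts from (\ref{orders}) and (\ref{series}).

\emph{Left arrows.} If $p\le x<q$ and $\gamma_x$ is left, take $u=e_{x+1}$. Then $zu$ is $-e_x$ plus terms at vertices greater than $x$, so its $S'$-leading part is $-e_x$.

\emph{Right arrows.} If $p\le x<q$ and $\gamma_x$ is right, take $u=z^{-1}e_x$, so that $zu=e_x$. Then $u$ is $-e_{x+1}$ plus terms at vertices at most $x$, so its $S$-leading part is $-e_{x+1}$.

\emph{The whole string.} With sums over $p\le x<q$, take
\[u=e_p+\sum_{\gamma_x\text{ left}}e_{x+1},\qquad u'=e_q+\sum_{\gamma_x\text{ right}}e_x .\]
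Then
\[(1+L)u-(1-R)u'=e_p-e_q+\sum_{p\le x<q}(e_{x+1}-e_x)=0,\]
so $zu=u'$. The $S$-leading part of $u$ is $e_p$, and the $S'$-leading part of $zu$ is $e_q$.

Let $\sigma$ permute the basis by $e_{x+1}\mapsto e_x$ and $e_p\mapsto e_q$ on each string. For every basis vector $e$ we have found a vector $u_e$ with $S$-leading part $\pm e$ such that $zu_e$ has $S'$-leading part $\pm\sigma e$. The operators $g:e\mapsto u_e$ and $g':\sigma e\mapsto zu_e$ therefore lie in $P$ and $P'$ respectively, and $zg=g'\sigma$. Hence $zv_Q\in P'\sigma v_QP_Q$. It follows that the permutation matrices $\sigma v_Q$ and $w_Q(V)$ have the same southwest block ranks, and so the same number of entries $1$ in each block. In $\sigma v_Q$, a string on $[p,q]$ contributes one entry to the $(q,p)$-block and one to each $(x,x+1)$-block with $p\le x<q$.
\end{proof}

\begin{examp}
For the quiver of Example \ref{running}, let $V=I_{13}\oplus I_{14}\oplus I_{47}$, so that $\bd=(2,2,2,2,1,1,1)$. Theorem \ref{mult} and the Z-type condition give
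\[w_Q(V)=(7,9,6,11,8,10,1,2,3,4,5),\]
of length $35$, while $v_Q=(6,5,8,9,1,2,3,4,10,11,7)$ has length $21$. So the Kazhdan-Lusztig variety has dimension $14$. On the other side, $\dim\gl(\bd)=19$, and $\End_Q(V)$ has a basis consisting of the three identity maps and two maps $I_{13}\to I_{14}$ and $I_{14}\to I_{47}$. Formula (\ref{dimO}) gives $\dim\overline{\cO_V}=19-5=14$, in agreement with Theorem \ref{MAIN}.
\end{examp}

\end{document}
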